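\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}

\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cc}{\mathfrak{c}}
\DeclareMathOperator{\dom}{dom}
\def\hull#1{\langle#1\rangle}
\numberwithin{equation}{section}

\begin{document}

\title[Quotients of Precompact Abelian Groups]{Polynomial Rings and Quotients of Precompact Abelian Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mathfrak m$ (resp.\ $\mathfrak n$) be the least cardinal such that every infinite precompact abelian group has an infinite quotient of density at most $\mathfrak m$ (resp.\ of weight at most $\mathfrak n$).
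Peng proved that $\mathfrak m=\cc$ and $\mathfrak n=2^\cc$ if $2^{<\cc}=\cc$.
We give a short proof which needs no set-theoretic assumption.
It uses a single group, whose characters form a polynomial ring in which every annihilator is an ideal.

We also shorten the proof of Peng's theorem on the sets of weights of proper quotients, treating the precompact and the pseudocompact cases together.
\end{abstract}

\maketitle

\section{Introduction}

The separable quotient problem of Banach and Mazur has a counterpart for topological groups, which was first studied systematically by Leiderman, Morris and Tkachenko \cite{LMT}.
They showed that an infinite compact group always has an infinite metrizable quotient, whereas a dense subgroup of $\T^\cc$ can fail to have any non-trivial separable quotient.
Xie and Yang \cite{XY} have recently made such a subgroup connected, Baire and reflexive.

The quotients of a precompact abelian group cannot all be very large, as Peng observed in \cite[Section 1]{Peng}.

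\begin{proposition}\label{Prop:upper}
An infinite precompact abelian group $G$ has an infinite quotient of density at most $\cc$ and weight at most $2^\cc$.
\end{proposition}

\begin{proof}
Take a countably infinite subset of $G$ and separate each pair of its points by a continuous character.
This gives a continuous homomorphism $\varphi:G\to\T^\omega$ with infinite image.
The infinite group $G/\ker\varphi$ has at most $\cc$ points, and so at most $2^\cc$ open sets.
\end{proof}

Thus the cardinals defined in the abstract satisfy $\mathfrak m\leq\cc$ and $\mathfrak n\leq 2^\cc$.
The main theorem of \cite{Peng} says that both bounds are attained if $2^{<\cc}=\cc$.
The following was left open there.

\begin{question}[{\cite[Question 4.1]{Peng}}]\label{Q}
Are the equalities $\mathfrak m=\cc$ and $\mathfrak n=2^\cc$ theorems of $\mathbf{ZFC}$?
\end{question}

Peng's proof, the only earlier one known to us, develops a duality functor for precompact groups and then builds two groups.
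The group for $\mathfrak m$ comes from a list of all small subsets of $\cc$, and is analysed by means of $G_\nu$-essential subgroups.
The group for $\mathfrak n$ comes from an almost disjoint family of $2^\cc$ subsets of $\cc$.
Both lower bounds use the assumption $2^{<\cc}=\cc$.

In Section \ref{Sec2} we replace these two groups by one, given by an explicit formula, and obtain a positive answer to Question \ref{Q}.
The idea is to let the characters form an integral domain in which all annihilators are ideals.
A non-zero ideal of a domain is as large as the whole ring, and this gives the weight of a quotient.
Two non-zero ideals of a domain have non-zero intersection, and this gives the density.

Two ingredients are borrowed.
Rationally independent values are used in \cite{Peng}, and also in \cite{HRT}, to make a sum in $\T$ vanish only when each summand does.
That a set of size $\kappa$ carries $2^\kappa$ algebraically independent functions is a classical relative of Hausdorff's theorem on independent families; see \cite{Berg} for embedding results of this kind.

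Peng also studied the set $QW(G)$ of weights of the infinite proper quotients of $G$, and showed that it can be any subset of $[\omega,\cc]$.
Section \ref{Sec3}, which is independent of Section \ref{Sec2}, contains a short proof of this result.

\subsection{Notation and Terminology}

Groups are abelian and Hausdorff.
A group is \emph{precompact} if it is a dense subgroup of a compact group, and \emph{monothetic} if it has a dense cyclic subgroup.
A quotient $G/N$ is taken by a closed subgroup and carries the quotient topology; it is \emph{proper} if $N\neq\mathbf 0$.
The density and the weight of $X$ are $d(X)$ and $w(X)$.
We write $\T=\R/\Z$, and $A^{(J)}$ for the group of finitely supported functions from $J$ to a group $A$.

We call a family of reals \emph{independent} if, together with $1$, it is linearly independent over $\Q$.
There are such families of size $\cc$.
A rational linear combination of an independent family is an integer only if all its coefficients are zero.
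The image $Q$ in $\T$ of the rational span of such a family misses the dense set of non-zero torsion points.
Hence $Q$, and every subspace of a power of $Q$, is \emph{zero-dimensional}, that is, has a base of clopen sets.

\subsection{Duality for Dense Subgroups of Tori}

Each $p\in\Z^{(J)}$ defines a continuous character $\chi_p(x)=\sum_j p_jx_j$ of $\T^J$, and every continuous character of $\T^J$ has this form for exactly one $p$.
For $S\subseteq\T^J$ put
\[S^\perp=\{p\in\Z^{(J)}:\chi_p\text{ vanishes on }S\}.\]
We use two textbook consequences of Pontryagin duality; see \cite[Sections 23 and 24]{HR} and \cite{CR1}.
\begin{itemize}
\item[(D1)] The closure of a subgroup $H$ of $\T^J$ is $\bigcap_{p\in H^\perp}\ker\chi_p$. In particular, $H$ is dense if and only if $H^\perp=\mathbf 0$.
\item[(D2)] The weight of an infinite precompact abelian group is the number of its continuous characters.
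\end{itemize}

\begin{lemma}\label{Le:dual}
Let $G$ be a dense subgroup of $\T^J$.
A closed subgroup $N$ of $G$ is determined by $N^\perp$.
If $N\neq G$, then $N^\perp\neq\mathbf 0$, the group $G/N$ is infinite, and $w(G/N)=|N^\perp|$.
\end{lemma}

\begin{proof}
By (D1), $N=G\cap\bigcap_{p\in N^\perp}\ker\chi_p$.
If $N\neq G$, the torsion-free group $N^\perp$ is therefore non-zero, hence infinite.
Continuous characters of $G$ extend uniquely to $\T^J$, so those of the precompact group $G/N$ correspond bijectively to the elements of $N^\perp$.
Thus $G/N$ is infinite and (D2) applies.
\end{proof}

\section{The Cardinals $\mathfrak m$ and $\mathfrak n$}\label{Sec2}

\begin{theorem}\label{Th:main}
Let $\omega\leq\kappa\leq\cc$ and $\kappa\leq\lambda\leq 2^\kappa$.
Then $\T^\lambda$ has a dense, free, zero-dimensional subgroup $G$ of size $\cc$ all of whose non-trivial quotients have density $\kappa$ and weight $\lambda$.
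\end{theorem}

\begin{proof}
\textbf{The construction.}
Let $V=\Q^{(\kappa)}$.
The space $\Q^\kappa$ of linear functionals on $V$ has the uncountable cardinality $2^\kappa$, so its dimension over $\Q$ is $2^\kappa$.
Extend the set of coordinate functionals $\pi_\xi$, $\xi<\kappa$, to a linearly independent set $B$ of $\lambda$ functionals.
Let $R=\Z[B]$ be the polynomial ring with the elements of $B$ as indeterminates.
It is an integral domain of size $\lambda$.

For $p\in R$ and $v\in V$, let $p(v)\in\Q$ be the result of substituting $b(v)$ for each $b\in B$.
If $p\neq0$, then $p(v)\neq0$ for some $v$, because $(b_1,\dots,b_n):V\to\Q^n$ is onto for any distinct $b_1,\dots,b_n\in B$.

Let $M$ be the set of monomials of $R$, including $1$.
Then $|M|=\lambda$, and $R=\Z^{(M)}$ as a group, so the characters of $\T^M$ are the $\chi_p$ with $p\in R$.
Write $V=\{v_\alpha:\alpha<\cc\}$, with repetitions allowed, and take an independent family of reals $(t_\alpha)_{\alpha<\cc}$.
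Let $G$ be the subgroup of $\T^M$ generated by the points
\[g_\alpha=\bigl(m(v_\alpha)\,t_\alpha+\Z\bigr)_{m\in M},\qquad\alpha<\cc.\]
All their coordinates lie in the image of the rational span of the $t_\alpha$, so $G$ is zero-dimensional.

We have $\chi_p(g_\alpha)=p(v_\alpha)t_\alpha+\Z$.
By independence, every finite integer combination of the generators satisfies
\begin{equation}\label{eq:key}
\chi_p\Bigl(\sum_\alpha n_\alpha g_\alpha\Bigr)=0
\iff p(v_\alpha)=0\text{ whenever }n_\alpha\neq0.
\end{equation}
Taking $p=1$, we see that $G$ is free with basis $(g_\alpha)_{\alpha<\cc}$.
Next, choose $\kappa$ indices $\alpha$ for which the $v_\alpha$ exhaust $V$.
The corresponding $g_\alpha$ generate a subgroup $H$ of size $\kappa$, and $H^\perp=\mathbf 0$ by \eqref{eq:key}.
So $G$ is dense in $\T^M$ and $d(G)\leq\kappa$.
Finally, the right-hand side of \eqref{eq:key} passes from $p$ to all its multiples in $R$.
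Hence \emph{$S^\perp$ is an ideal of $R$ for every $S\subseteq G$.}

Now let $N\neq G$ be a closed subgroup of $G$.
By Lemma \ref{Le:dual}, there is a non-zero $p\in N^\perp$.

\smallskip
\noindent\textbf{The weight.}
We have $pR\subseteq N^\perp\subseteq R$, and $|pR|=|R|$ since $R$ is a domain.
Thus $w(G/N)=|N^\perp|=\lambda$.

\smallskip
\noindent\textbf{The density.}
Let $S\subseteq G$ and $|S|<\kappa$.
Fewer than $\kappa$ generators $g_\alpha$ occur in the elements of $S$, and each $v_\alpha$ has finite support.
So some $\pi_\xi$ vanishes at all the corresponding $v_\alpha$, and $\pi_\xi\in S^\perp$ by \eqref{eq:key}.
The non-zero polynomial $p\pi_\xi$ belongs to both ideals $N^\perp$ and $S^\perp$.
As $G$ is dense in $\T^M$, it defines a non-zero continuous character of $G/N$ vanishing on the image of $S$.
That image is therefore not dense, and $\kappa\leq d(G/N)\leq d(G)\leq\kappa$.
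\end{proof}

\begin{theorem}\label{Th:mn}
In $\mathbf{ZFC}$, $\mathfrak m=\cc$ and $\mathfrak n=2^\cc$.
\end{theorem}

\begin{proof}
The upper bounds are Proposition \ref{Prop:upper}.
For the lower bounds, apply Theorem \ref{Th:main} with $\kappa=\cc$ and $\lambda=2^\cc$.
\end{proof}

\section{The Set $QW(G)$}\label{Sec3}

The next theorem contains \cite[Theorems 3.7 and 3.11]{Peng}.
The groups are essentially Peng's, written in coordinates.
The simplification is that one computation of annihilators handles both of them.
We use the theorem of Comfort and Ross \cite{CR2} that a dense subgroup of a compact group is pseudocompact if and only if it meets every non-empty $G_\delta$ set.

\begin{theorem}\label{Th:QW}
Let $(\kappa_i)_{i\in I}$ be a family of cardinals in $[\omega,\cc]$, with $|I|\leq\cc$.
There are dense, free, monothetic subgroups $G\subseteq K$ of $\T^\cc$ with the following properties.
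\begin{itemize}
\item[(a)] $G$ is zero-dimensional. Its non-zero proper closed subgroups can be listed without repetition as $(N_i)_{i\in I}$, with $w(G/N_i)=\kappa_i$.
\item[(b)] $K$ is pseudocompact. It has distinct non-zero proper closed subgroups $(N_i)_{i\in I}$ with $w(K/N_i)=\kappa_i$. It has other non-zero proper closed subgroups, and all of these give quotients of weight $\omega$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $|J|=\cc$, and choose pairwise disjoint sets $J_i\subsetneq J$ with $|J_i|=\kappa_i$.
Let $Y_0$ consist of the empty function and the zero functions $z_i:J_i\to\T$.
Let $Y$ consist of $Y_0$ and all functions from countable subsets of $J$ to $\T$, so that $|Y|=\cc$.
Take an independent family of reals $(t_{y,j})_{y\in Y,\,j\in J}$.
Extend each $y\in Y$ to a point $g_y\in\T^J$ by setting $g_y(j)=t_{y,j}+\Z$ for $j\notin\dom y$, and put
\[G=\hull{g_y:y\in Y_0},\qquad K=\hull{g_y:y\in Y}.\]
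Then $G$ is zero-dimensional, as before.
The group $K$ projects onto every countable subproduct of $\T^J$, so it meets every non-empty $G_\delta$ set and is pseudocompact.

Consider $g=\sum_{y\in F}n_yg_y$, where $F\subseteq Y$ is finite and non-empty and all $n_y\neq0$.
Let $C$ be the union of the domains of the members of $F\setminus Y_0$; this is a countable set.
If $p\in\Z^{(J)}$ is supported in $J\setminus C$, then
\[\chi_p(g)=\sum_{y\in F}\ \sum_{j\notin\dom y}n_yp_jt_{y,j}+\Z,\]
which is zero exactly when $p$ is supported in $\bigcap_{y\in F}\dom y$.
This leaves three cases.
\begin{itemize}
\item[(i)] If $F=\{z_i\}$, then $\{g\}^\perp=\Z^{(J_i)}$.
\item[(ii)] For any other $F\subseteq Y_0$, we have $\{g\}^\perp=\mathbf 0$.
\item[(iii)] If $F\not\subseteq Y_0$, then $\{g\}^\perp\cap\Z^{(J\setminus C)}=\mathbf 0$. So $\{g\}^\perp$ embeds in $\Z^{(C)}$ and is countable.
\end{itemize}
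In each case $g\neq0$, so $K$ is free with basis $(g_y)_{y\in Y}$, and $G$ is free too.
By (ii), $\hull{g_\varnothing}$ is dense in $\T^J$, so both groups are dense and monothetic.

Let $H$ be $G$ or $K$, and let $N_i$ be the closure of $\hull{g_{z_i}}$ in $H$.
By (i), $N_i^\perp=\Z^{(J_i)}$.
So the $N_i$ are distinct, non-zero and proper, and $w(H/N_i)=\kappa_i$ by Lemma \ref{Le:dual}.
Let $N$ be any non-zero proper closed subgroup of $H$.
Then $N^\perp$ is non-zero, and it is the intersection of the groups $\{g\}^\perp$ with $0\neq g\in N$.
If $N\subseteq G$, then (i), (ii) and the disjointness of the $J_i$ give $N^\perp=\Z^{(J_i)}$ for some $i$, whence $N=N_i$.
If $N\not\subseteq G$, then $w(H/N)=\omega$ by (iii).

Lastly, pick $j\in J$ lying outside some $J_i$ if $|I|=1$, and arbitrary otherwise.
Let $y$ be the zero function on $\{j\}$, and let $N$ be the closure of $\hull{g_y}$ in $K$.
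Then $N$ is non-zero, and it is proper because the $j$-th coordinate vanishes on it.
The computation above, with $C=\{j\}$, shows that $N^\perp$ has rank at most one.
So $N$ is none of the $N_i$.
\end{proof}

\begin{corollary}[Peng]
Every set $E$ of cardinals in $[\omega,\cc]$ is $QW(G)$ for a precompact abelian group $G$, which can be taken pseudocompact if $\omega\in E$.
\end{corollary}

\begin{proof}
Let $(\kappa_i)_{i\in I}$ list $E$, and use (a), or (b) if $\omega\in E$.
\end{proof}

By repeating cardinals in the list, one also prescribes the number of quotients of each weight (each uncountable weight, in the pseudocompact case), as in \cite{Peng}.

\section{Comments and Problems}

Theorem \ref{Th:main} yields both examples of \cite[Section 2]{Peng}, with all their stated properties.
Theorem 2.1 of that paper follows by taking $\lambda=\cc$ and $\kappa$ the least cardinal with $2^\kappa>\cc$.
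Theorem 2.5 follows, without its hypothesis, by taking $\kappa=\cc$ and $\lambda=2^\cc$.
The hypothesis disappears because small subsets are never enumerated: the $\kappa$ coordinate functionals already annihilate all of them.

The range of parameters in Theorem \ref{Th:main} cannot be enlarged.
If all non-trivial quotients of an infinite precompact abelian group have density $\kappa$ and weight $\lambda$, then $\omega\leq\kappa\leq\cc$ by Proposition \ref{Prop:upper}.
Moreover, $\kappa\leq\lambda\leq2^\kappa$ holds for the density and weight of any infinite regular space.

Our groups are zero-dimensional.
The examples of \cite{XY} suggest the following question, which we have not settled.

\begin{question}
Is there, in $\mathbf{ZFC}$, an infinite connected precompact abelian group all of whose non-trivial quotients have density $\cc$ and weight $2^\cc$?
\end{question}

\begin{thebibliography}{9}

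\bibitem{Berg} G. M. Bergman, \emph{Some results on embeddings of algebras, after de Bruijn and McKenzie}, Indag. Math. (N.S.) 18 (2007), 349--403.

\bibitem{CR1} W. W. Comfort and K. A. Ross, \emph{Topologies induced by groups of characters}, Fund. Math. 55 (1964), 283--291.

\bibitem{CR2} W. W. Comfort and K. A. Ross, \emph{Pseudocompactness and uniform continuity in topological groups}, Pacific J. Math. 16 (1966), 483--496.

\bibitem{HRT} S. Hern\'andez, D. Remus and F. J. Trigos-Arrieta, \emph{On closed subgroups of precompact groups}, arXiv:2203.00334.

\bibitem{HR} E. Hewitt and K. A. Ross, \emph{Abstract Harmonic Analysis I}, 2nd ed., Springer, 1979.

\bibitem{LMT} A. G. Leiderman, S. A. Morris and M. G. Tkachenko, \emph{The separable quotient problem for topological groups}, Israel J. Math. 234 (2019), 331--369.

\bibitem{Peng} D. Peng, \emph{Densities and weights of quotients of precompact abelian groups}, Israel J. Math.; arXiv:2211.06831. Statement numbers refer to the arXiv version.

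\bibitem{XY} L.-H. Xie and J. Yang, \emph{Three problems on separable quotients of precompact abelian groups}, arXiv:2609.26049.

\end{thebibliography}

\end{document}
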